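\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Ov}{\mathcal{O}_K^{\vee}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tp}{\succ 0}
\newcommand{\pr}[1]{\textup{(\ref{#1})}}

\begin{document}

\title[A short proof that universal forms have unbounded rank]
{A short proof that universal quadratic forms\\ have unbounded rank in every degree}
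\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yatsyna's lower bounds for the rank of universal quadratic lattices over the real subfields of cyclotomic fields of prime conductor, with the same constants and the same range of conductors. The proof uses the basis dual to the Gaussian periods. This basis determines the codifferent without ramification theory, and rounding coordinates in it produces the required totally positive elements of trace one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A totally positive definite quadratic form or lattice over the ring of integers $\OK$ of a totally real number field $K$ is called \emph{universal} when all totally positive elements of $\OK$ occur among its values. By a theorem of Hsia--Kitaoka--Kneser \cite{HKK} there is always such a lattice, and we write $m(K)$ for the least possible rank. Forms are the free lattices, so lower bounds for $m(K)$ apply to them too.

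Blomer--Kala \cite{BK} and Kala \cite{Ka1} proved that these ranks are unbounded in degree $2$, and Yatsyna \cite{Ya1} did so in degree $3$ (see also Kala--Tinkov\'a \cite{KT}). Using composita, Kala \cite{Ka2} reached all degrees divisible by $2$ or $3$, and Dole\v z\'alek \cite{Do} showed that unboundedness passes from degree $d$ to degree $kd$ for $k\ge3$. Oller \cite{O} gave asymptotic lower bounds for primitive fields whose codifferent has a totally positive generator.

Yatsyna \cite{Ya2} recently settled all degrees at once. His fields are the subfields $K_q\subset\Q(\zeta_q)$ of degree $d$, for primes $q\equiv1\pmod{2d}$. His bounds involve the following subset of the codifferent $\Ov$:
\[
M(K):=\bigl\{\beta\in\Ov:\ \beta\text{ is totally positive and }\Tr\beta=1\bigr\}.
\]
Our aim is a simpler proof of his results, which read as follows.

\begin{theorem}[{\cite[Thm. 1.1]{Ya2}}]\label{thm:main}
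Suppose that $d\ge2$, that $q\equiv1\pmod{2d}$ is prime, and that $q\ge d^{2}(d-1)$. Then
\[
|M(K_q)|\ \ge\ \mu_d(q):=\frac{q^{(d-1)/2}}{2^{d-1}(d-1)!}=\frac{\disc_{K_q}^{1/2}}{2^{d-1}(d-1)!},
\]
and the rank $r$ of any universal quadratic $\mathcal O_{K_q}$-lattice satisfies:
\begin{enumerate}
\item\label{thm:main:classical} $r\ge|M(K_q)|/d\ge\mu_d(q)/d$, if the lattice is classical,
\item\label{thm:main:all} $r\ge\dfrac{\sqrt{|M(K_q)|-56}}{d}\ge\dfrac{\sqrt{\mu_d(q)-56}}{d}$, if $\mu_d(q)\ge56$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Cor. 1.2]{Ya2}}]\label{cor:everydegree}
Given $d\ge2$ and $r$, infinitely many totally real fields $K$ of degree $d$ satisfy $m(K)\ge r$.
\end{corollary}

We keep Yatsyna's reduction (Proposition \ref{prop:trace}), which leaves two tasks: to show that $\Ov$ has a totally positive generator, and to bound $|M(K_q)|$ from below. In \cite[\S4]{Ya2}, the first is done through total ramification and the formula for a tame different. For the second, the inertia group is used to identify $M(K_q)$ with a subset of $\OK$, and an integral basis is used to identify the trace-zero part of $\OK$ with $\sqrt q\,A_{d-1}$. A general estimate for lattice points in convex sets is then proved by means of Voronoi cells, and applied with the known covering radius and covolume of $A_{d-1}$.

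We do both tasks inside the codifferent, using the $d$ elements
\[
\beta_i=\frac1q\sum_{a\in C_i}(1-\zeta_q^{a}),
\]
where the $C_i$ are the cosets of the $d$-th powers in $(\Z/q)^\times$. A one-line computation shows that they are dual, up to sign, to the Gaussian periods. This squeezes $\Ov$ between two copies of one principal ideal (Lemma \ref{lem:codiff}). It also shows that the $\beta_i$, which have trace $1$, are the vertices of a small regular simplex. The number $\mu_d(q)$ then comes from comparing the edges of two regular simplices, and the pigeonhole principle and one rounding give that many elements of $M(K_q)$ (Proposition \ref{prop:count}). Thus we use no ramification theory, no integral basis of $K_q$ or $\Q(\zeta_q)$, and no Voronoi cells or invariants of $A_{d-1}$. Beyond first facts on number fields, the proof of the theorem quotes only the list of root systems, and only for part \pr{thm:main:all}.

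Several ingredients are borrowed. Section \ref{sec:bounds} is the argument of \cite{Ya1} and \cite[\S3]{Ya2}. The generator $\delta$, the proof of its positivity, and the idea of shrinking the simplex to leave room for an error are from \cite[\S4]{Ya2}. The duality is a form of the classical trace relations between periods, which also appear there, and its finite field analogue is well known (see \cite{GGPS}). The pigeonhole argument is Blichfeldt's \cite{Bl}. The rounding rule is the largest remainder method of apportionment, which is essentially the nearest point algorithm for $A_{d-1}$ of Conway--Sloane \cite{CS}.

\section{Preliminaries}\label{sec:prelim}

We regard a totally real field $K$ of degree $d$ as a subset of $\R^d$ through its embeddings $\sigma_1,\dots,\sigma_d$. A rational number $t$ thus becomes $(t,\dots,t)$, the trace $\Tr$ is the sum of the coordinates, and $\Tr(\alpha^2)=\|\alpha\|^2$. An element $\alpha$ is \emph{totally positive}, written $\alpha\tp$, when all its coordinates are positive. The \emph{codifferent} $\Ov$ consists of the $\beta\in K$ with $\Tr(\beta\OK)\subseteq\Z$. Being the dual lattice of $\OK$, it satisfies $[\Ov:\OK]=\disc_K$. The norm from $K$ to $\Q$ is denoted by $\Nm$.

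By a \emph{quadratic $\OK$-lattice} $(\Lambda,Q)$ of rank $r$ we mean a finitely generated $\OK$-module $\Lambda$ spanning $K^r$, together with a quadratic form $Q$ on $K^r$ that maps $\Lambda$ into $\OK$. As a group, $\Lambda\cong\Z^{dr}$. Let $B$ be the symmetric bilinear form with $B(v,v)=Q(v)$. We call the lattice \emph{classical} if $B$ maps $\Lambda\times\Lambda$ into $\OK$, and \emph{universal} if $Q(\Lambda\smallsetminus\{0\})$ is exactly the set of totally positive elements of $\OK$.

\section{From the codifferent to the rank}\label{sec:bounds}

This section recalls why a large set $M(K)$ forces a large rank. We start over $\Z$.

\begin{lemma}\label{lem:unit}
Let $\langle\cdot,\cdot\rangle$ be an inner product on $\R^n$ such that $\langle v,v\rangle\in\Z$ for all $v\in\Z^n$, and let $N$ be the number of pairs $\pm v\in\Z^n$ with $\langle v,v\rangle=1$. Then $N\le n^2+56$. If $\langle u,v\rangle\in\Z$ for all $u,v\in\Z^n$, then $N\le n$.
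\end{lemma}

\begin{proof}
Unit vectors $u\ne\pm v$ satisfy $|\langle u,v\rangle|<1$. If the inner product is integral, they are therefore orthogonal, and so $N\le n$.

In general $2\langle u,v\rangle\in\Z$ on $\Z^n$, so for a unit vector $v\in\Z^n$ the reflection $u\mapsto u-2\langle u,v\rangle v$ preserves $\Z^n$. Hence the unit vectors of $\Z^n$ form a root system of rank at most $n$ with all roots of equal length. By the classification \cite[\S\S11.3, 11.4, 12.2]{Hu}, such a system is an orthogonal union of systems $A_k$, $D_k$, $E_6$, $E_7$, $E_8$, which have $k(k+1)/2$, $k(k-1)$, $36$, $63$, $120$ pairs of roots respectively. A component of rank $k$ thus has at most $k\max(k,15)$ pairs, so $N\le n\max(n,15)$. Finally, $n^2+56-15n=(n-7)(n-8)\ge0$.
\end{proof}

\begin{proposition}\label{prop:trace}
Suppose that $\Ov=\delta\OK$ with $\delta\tp$, and let $(\Lambda,Q)$ be a universal $\OK$-lattice of rank $r$. Then $|M(K)|\le(dr)^2+56$. If the lattice is classical, then $|M(K)|\le dr$.
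\end{proposition}

\begin{proof}
On $\Lambda\cong\Z^{dr}$ put $\langle u,v\rangle=\Tr(\delta B(u,v))$. Then $\langle v,v\rangle$ is a positive integer for $v\ne0$, and in the classical case every $\langle u,v\rangle$ is an integer. For $\beta\in M(K)$, the quotient $\beta/\delta$ is a totally positive element of $\OK$, so $\beta=\delta Q(v_\beta)$ for some $v_\beta\in\Lambda$. We have $\langle v_\beta,v_\beta\rangle=\Tr\beta=1$, and the pair $\pm v_\beta$ determines $\beta$. Now apply Lemma \ref{lem:unit} with $n=dr$.
\end{proof}

\section{The fields \texorpdfstring{$K_q$}{Kq}}\label{sec:fields}

Fix $d\ge2$, a prime $q=de+1$ with $e$ even, and a primitive $q$-th root of unity $\zeta$. Let $H$ be the subgroup of order $e$ in $(\Z/q)^\times=\operatorname{Gal}(\Q(\zeta)/\Q)$, and let $C_1,\dots,C_d$ be its cosets. Its fixed field $K=K_q$ is Galois of degree $d$, and is totally real because $-1\in H$. The field $K$ contains
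\[
\eta_i=\sum_{a\in C_i}\zeta^a,\qquad
\beta_i=\frac1q\sum_{a\in C_i}(1-\zeta^a)=\frac{e-\eta_i}{q},\qquad
\delta=\frac1q\prod_{a\in H}(1-\zeta^a).
\]
The Galois group of $K$ permutes the $\beta_i$ as it permutes the cosets, that is, simply transitively. Hence
\begin{equation}\label{eq:trace}
\Tr\beta_i=\beta_1+\dots+\beta_d=\frac1q\sum_{a=1}^{q-1}(1-\zeta^a)=1.
\end{equation}
For any $b\in C_j$ we have $\eta_j=\Tr_{\Q(\zeta)/K}(\zeta^{-b})$, and so
\begin{equation}\label{eq:dual}
\Tr(\beta_i\eta_j)=\frac1q\sum_{a\in C_i}\Tr_{\Q(\zeta)/\Q}\bigl(\zeta^{-b}-\zeta^{a-b}\bigr)=
\begin{cases}-1&\text{if }i=j,\\ \phantom{-}0&\text{if }i\ne j.\end{cases}
\end{equation}
Indeed, a term with $a\ne b$ vanishes because $\zeta^{-b}$ and $\zeta^{a-b}$ are conjugate, and a term with $a=b$ equals $-1-(q-1)=-q$. We will deduce from \eqref{eq:trace} and \eqref{eq:dual} both the description of $\Ov$ and the bound for $|M(K)|$.

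\begin{lemma}\label{lem:codiff}
We have $\Ov=\Z\beta_1\oplus\dots\oplus\Z\beta_d=\delta\OK$. Moreover $\delta\tp$ and $\disc_K=q^{d-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, the $\beta_i$ form a $\Q$-basis of $K$, in which $\beta\in K$ has the coefficients $-\Tr(\beta\eta_i)$. These are integers when $\beta\in\Ov$, which gives the first inclusion in
\[
\Ov\ \subseteq\ \Z\beta_1\oplus\dots\oplus\Z\beta_d\ \subseteq\ \delta\OK\ \subseteq\ \Ov.
\]
For the other two, consider the ideal $\qq=\OK\cap(1-\zeta)\mathcal O_{\Q(\zeta)}$. Since $1-\zeta$ divides every $1-\zeta^a$, this ideal contains $q\delta$ and all $q\beta_i$, and it is stable under the Galois group. The equality
\[
\Nm(q\delta)=\prod_{a=1}^{q-1}(1-\zeta^a)=q
\]
shows that $q\delta\OK$ has prime index $q$ in $\OK$, and also that $1-\zeta$ is not a unit, so that $\qq\ne\OK$. Hence $\qq=q\delta\OK$. Now $q\beta_i\in\qq$ gives the second inclusion, and $\Tr\qq\subseteq\qq\cap\Z=q\Z$ gives the third.

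Each conjugate $\prod_{a\in C_i}(1-\zeta^a)$ of $q\delta$ is positive, because its factors are non-zero and come in complex conjugate pairs, indexed by $\pm a$. Lastly, $\disc_K=[\delta\OK:\OK]=1/\Nm(\delta)=q^{d-1}$.
\end{proof}

\begin{proposition}\label{prop:count}
If $q\ge d^2(d-1)$, then $|M(K)|\ge\mu_d(q)$.
\end{proposition}

\begin{proof}
Let $E\subset\R^d$ be the hyperplane $y_1+\dots+y_d=1$, and let
\[
S=\Bigl\{y\in E:\ y_j>\frac1{2d}\ \text{ for all }j\Bigr\}.
\]
We will move at least $\mu_d(q)$ points of $S$ into $M(K)$ by a single translation. From $\beta_i=(e-\eta_i)/q$, \eqref{eq:trace} and \eqref{eq:dual} we get $\Tr(\beta_i^2)=(e+1)/q$, and $\Tr(\beta_i\beta_j)=e/q$ for $i\ne j$. Therefore
\begin{equation}\label{eq:dist}
\|\beta_i-\beta_j\|^2=\frac2q\quad(i\ne j),\qquad
\Bigl\|\beta_i-\frac1d\Bigr\|^2=\frac{e+1}q-\frac1d=\frac{d-1}{dq}.
\end{equation}

Each point of $E$ is uniquely of the form $\sum_ix_i\beta_i$ with $x_i\in\R$ and $\sum_ix_i=1$. We identify $E$ with $\R^{d-1}$ through $x_1,\dots,x_{d-1}$ to measure volume, so that the simplex with vertices $\beta_1,\dots,\beta_d$ has volume $1/(d-1)!$. In $\R^d$ this simplex is regular with edge $\sqrt{2/q}$. The set $S$ is a translate of $\{y:\ y_j>0,\ \sum_jy_j=\frac12\}$, so it is an open regular simplex with edge $\sqrt2/2$. Hence $S$ has volume $(\sqrt q/2)^{d-1}/(d-1)!=\mu_d(q)$.

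This volume is the average of $|S\cap(f+\Z^{d-1})|$ over $f\in[0,1)^{d-1}$. So there is a set $Y\subset S$ of at least $\mu_d(q)$ points on which $x_1,\dots,x_{d-1}$, and hence also $x_d$, have constant fractional parts $f_1,\dots,f_d$. The sum $k=\sum_if_i$ is an integer with $0\le k<d$. We round up the $k$ coefficients with the largest fractional parts and round down the others. That is, we renumber the cosets so that $f_1\ge\dots\ge f_d$, and put
\[
w=\sum_{i=1}^du_i\beta_i,\qquad
u_i=\begin{cases}1-f_i&\text{if }i\le k,\\ -f_i&\text{if }i>k.\end{cases}
\]
Then $\sum_iu_i=0$, and the points of $Y+w$ have integer coefficients with sum $1$. By Lemma \ref{lem:codiff} and \eqref{eq:trace}, they are elements of $\Ov$ of trace $1$.

To see that they are totally positive, note that every $u_i$ lies in $[-f_{k+1},1-f_{k+1}]$, so $|u_i-t|\le\frac12$ for the midpoint $t$ of this interval. As $\sum_iu_i=0$ and $\sum_i(\beta_i-\frac1d)=0$, the $j$-th coordinate of $w\in\R^d$ is
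\[
w_j=\sum_{i=1}^d(u_i-t)\Bigl(\sigma_j(\beta_i)-\frac1d\Bigr).
\]
The numbers $\sigma_j(\beta_1),\dots,\sigma_j(\beta_d)$ are the $d$ conjugates of $\beta_1$. So the Cauchy--Schwarz inequality, \eqref{eq:dist} and the hypothesis on $q$ give
\[
w_j^2\ \le\ \frac d4\cdot\frac{d-1}{dq}\ \le\ \frac1{4d^2}.
\]
Thus $y_j+w_j>0$ for all $y\in S$ and all $j$, and $Y+w\subseteq M(K)$.
\end{proof}

\section{Proofs of the theorem and the corollary}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:count} gives $|M(K_q)|\ge\mu_d(q)$. By Lemma \ref{lem:codiff}, the two expressions for $\mu_d(q)$ agree and Proposition \ref{prop:trace} applies to $K_q$. Solving its two inequalities for $r$ gives \pr{thm:main:classical} and \pr{thm:main:all}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:everydegree}]
Dirichlet's theorem provides arbitrarily large primes $q\equiv1\pmod{2d}$. The corresponding fields $K_q$ have distinct discriminants, and $m(K_q)\to\infty$ with $q$ by Theorem \ref{thm:main}\pr{thm:main:all}.
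\end{proof}

\end{document}
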